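\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\let\eps=\varepsilon
\let\le=\leqslant
\let\ge=\geqslant
\DeclareMathOperator{\KS}{\mathrm{C}}
\DeclareMathOperator{\KA}{\mathrm{KA}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Normality and automatic Kolmogorov complexity\\ with constant precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kozachinskiy and Shen proved that a binary sequence is normal if and only if, for every automatic description mode, its $n$-bit prefixes have complexity at least $n-o(n)$. We give a criterion with a constant error term: a sequence is normal if and only if, for every mode, this complexity is at least $n-O(1)$ for infinitely many~$n$. Moreover, the complexity per bit converges to a limit that is the same for all normal sequences. If this limit is $1$, the number of saved bits has a limit distribution along every normal sequence, and the prefixes that save $t$ bits have density $O(2^{-t})$. The exponent is optimal, and ``infinitely many'' cannot be replaced by ``all''.

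Then we drop the requirement that a description has a bounded number of meanings, and find a necessary and sufficient condition on an automaton under which the $n-O(1)$ bound holds for all normal sequences. The same tools extend the Schnorr--Stimm theorem, recently proved for non-negative matrices by Bienvenu, Cifuentes and Gimbert, to arbitrary complex matrices, and thus to gamblers with finite quantum memory. Finally, we answer the question of Kozachinskiy and Shen on the relations between automatic complexity and the two versions of finite-state a priori complexity.
\end{abstract}

\tableofcontents

\section{Introduction}

How many bits can be saved when describing a prefix of a random sequence? For plain Kolmogorov complexity the answer is well understood. Martin-L\"of~\cite{ml} showed that the saving is unbounded along every sequence. Still, for almost every sequence it returns infinitely often below some constant. Miller~\cite{miller} and Nies, Stephan and Terwijn~\cite{nst} proved that this happens exactly for the $2$-random sequences.

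If descriptions are decoded by finite automata, the role of randomness is played by \emph{normality}: every $k$-bit block should have limit frequency $2^{-k}$. Normal sequences were characterized as incompressible ones for deterministic compressors~\cite{dai,bh}, non-deterministic compressors~\cite{bch} and deterministic decompressors~\cite{dm}. Kozachinskiy and Shen introduced the automatic complexity $\KS_R$, where $R$ is a non-deterministic decompressor called an automatic description mode. They proved~\cite[Theorem~2]{ks} that $a_0a_1\ldots$ is normal if and only if
\begin{equation}\label{eq:ks}
\liminf_{n\to\infty}\frac{\KS_R(a_0\ldots a_{n-1})}{n}\ge1\quad\text{for every automatic description mode $R$.}
\end{equation}
All these results deal with the compression ratio, so they ignore savings of $o(n)$ bits.

More precise results are known for gambling. The capital of a finite-state gambler is bounded along a normal sequence (Schnorr and Stimm~\cite{ss}). Bienvenu, Cifuentes and Gimbert~\cite{bcg} proved the same for supermartingales given by products of non-negative matrices, in particular for the expected capital of a probabilistic automaton. These theorems do not apply to automatic complexity. Indeed, we will see a mode $R$ for which $2^{|x|-\KS_R(x)}$ is unbounded along almost every sequence, so no supermartingale is an upper bound for it.

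In this paper we prove a finite-state counterpart of the Miller--Nies--Stephan--Terwijn theorem: \emph{a sequence is normal if and only if for every mode $R$ we have $\KS_R(a_0\ldots a_{n-1})\ge n-O(1)$ infinitely often}. Section~\ref{sec:tools} contains definitions and tools. The criterion is stated, in a stronger quantitative form, in Section~\ref{subsec:criterion} (Theorem~\ref{th:main}). Its proof has three steps, all carried out for arbitrary weighted graphs. In Section~\ref{subsec:rate} we show that the $\liminf$ in~\eqref{eq:ks} is a limit, the same for all normal sequences. In Section~\ref{subsec:tight} we determine exactly for which automata the constant bound holds. In Section~\ref{subsec:distribution} we prove that the saving has a limit distribution. Section~\ref{subsec:counter} shows that the natural further strengthenings are false.

Section~\ref{sec:applications} contains two applications. In Section~\ref{subsec:matrices} we remove both the non-negativity and the supermartingale assumption from the theorem of~\cite{bcg}; almost sure convergence is all that is needed. In Section~\ref{subsec:question} we answer the question posed at the end of~\cite{ks}. Section~\ref{sec:discussion} compares the arguments with earlier ones.

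\section{Automatic complexity and weighted graphs}\label{sec:tools}

\subsection{Description modes and deficiency}

Strings are binary, $\Lambda$ is the empty string, and logarithms are to base~$2$. For a sequence $\alpha=a_0a_1\ldots$ we let $\alpha[m,n)=a_m\ldots a_{n-1}$ and denote the prefix $\alpha[0,n)$ by $\alpha_n$. The letter $X$ stands for a sequence of independent fair bits, so $X_n$ is a uniformly random $n$-bit string. We use two classical facts (see~\cite{ks}): almost every sequence is normal, and normality can be defined by counting either aligned or all occurrences of blocks. The \emph{density} of a set of natural numbers is the limit of the fraction of $\{1,\ldots,N\}$ that it occupies; the \emph{upper density} is the $\limsup$.

The following notions come from~\cite{ks}. Take a non-empty finite directed graph in which every edge carries at most one input bit and at most one output bit. Every path, with arbitrary endpoints, gives a pair $(p,x)$ of an input and an output string. The set $R$ of these pairs is an \emph{automatic relation}, and
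\[
\KS_R(x)=\min\{|p|\colon (p,x)\in R\},\qquad \min\varnothing=+\infty.
\]
The relation is \emph{$c$-valued} if every $p$ is paired with at most $c$ strings $x$. An \emph{automatic description mode}, or just a \emph{mode}, is an automatic relation that is $c$-valued for some~$c$.

\begin{definition}
The \emph{deficiency} of a string $x$ with respect to $R$ is $d_R(x)=|x|-\KS_R(x)$.
\end{definition}

\subsection{Weighted graphs}

\begin{definition}
A \emph{weighted graph} is a non-empty finite directed graph in which every edge has a one-bit label and an integer weight. The weight of a path is the sum of the weights of its edges. The \emph{gain} $g(x)$ is the maximal weight of a path labeled $x$, or $-\infty$ if there is no such path. Let
\[
\tau(t)=\sup_n\Pr[g(X_n)\ge t].
\]
The graph is \emph{tight} if $\tau(t)\to0$ as $t\to+\infty$.
\end{definition}

Loops and parallel edges are allowed. We always denote by $s$ the number of vertices and by $W\ge1$ a bound for the absolute values of the weights. A \emph{component} is a strongly connected component, possibly a single vertex without a loop. The gain function of a component $S$, considered as a separate graph, is denoted by~$g_S$.

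\begin{proposition}\label{prop:graph}
For every automatic relation $R$ the deficiency $d_R$ is the gain function of a weighted graph. If $R$ is $c$-valued, this graph is tight, and $\tau(t)\le 2c\cdot2^{-t}$ for all integers $t\ge0$.
\end{proposition}

\begin{proof}
Keep the vertices of the automaton. Whenever it has a path from $p$ to $q$ whose output is a single bit $b$, draw an edge from $p$ to $q$ with label $b$ and weight $1-\ell$, where $\ell$ is the minimal input length of such a path. A path with non-empty output can be cut into pieces with one output bit each, so the gain equals $d_R$. For the second claim, note that there are fewer than $2^{n-t+1}$ descriptions of length at most $n-t$.
\end{proof}

\subsection{Properties of subadditive functions}

A function $h$ on strings with values in $[-\infty,\infty)$ is \emph{subadditive} if $h(\Lambda)=0$ and $h(xy)\le h(x)+h(y)$. Every gain function is subadditive. For every subadditive $h$ there is $W\ge1$ such that $h(x)\le W|x|$. The \emph{rate} of $h$ is
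\[
\lambda(h)=\inf_{k\ge1}\frac{\E h(X_k)}{k}=\lim_{k\to\infty}\frac{\E h(X_k)}{k}\in[-\infty,\infty).
\]
Kingman's subadditive ergodic theorem~\cite{kingman} says that $h(X_n)/n\to\lambda(h)$ almost surely.

\begin{proposition}\label{prop:sub}
Let $h$ be subadditive, let $\theta>\lambda(h)$ be real, and let $\alpha$ be normal.
\begin{description}
\item[\textup{(a)}] $h(\alpha[m,m'))\le\theta(m'-m)+o(n)$ uniformly for $m\le m'\le n$. In particular, $\limsup_n h(\alpha_n)/n\le\lambda(h)$.
\item[\textup{(b)}] For every $\eps>0$ there is $B$ such that, for all $n$ outside a set of upper density at most~$\eps$,
\[
h(\alpha[m,n))\le B+\theta(n-m)\quad\text{for all $m\le n$.}
\]
\item[\textup{(c)}] Let $H=\sup_{j\le n}h(X_j)$, where $n$ may be infinite. If $m\ge0$ and $\Pr[H>m]\le1/2$, then $\E H^2\le6(m+W)^2$.
\item[\textup{(d)}] For a weighted graph, $\lambda(g)$ is the maximum of $\lambda(g_S)$ over its components $S$.
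\end{description}
\end{proposition}

\begin{proof}
In (a) and (b) we subtract $\theta|x|$ from $h(x)$ and adjust $W$, so we may assume that $\theta=0$ and $\lambda(h)<0$. Cut a string $x$ at all positions with a given residue modulo~$k$, apply subadditivity, and average over the residues. This gives
\begin{equation}\label{eq:average}
h(x)\le\frac1k\sum_u h(u)+2kW,
\end{equation}
where $u$ runs over all occurrences of $k$-bit factors in $x$.

(a) Choose $k$ with $\E h(X_k)<0$, and a real-valued function $\varphi\ge h$ on $k$-bit strings with negative mean $-2\delta k$. By normality, the sum of $\varphi$ over the first $j$ factors of $\alpha$ is $-2\delta kj+o(j)$. Subtracting two such sums and using~\eqref{eq:average}, we get $h(\alpha[m,m'))\le-2\delta(m'-m)+o(n)$.

(b) We use the covering argument from the maximal ergodic theorem. Call an $\ell$-bit string $u$ \emph{bad} if $h(u)>-\delta\ell$. The bound just proved holds for almost all sequences, so the fraction $\beta_\ell$ of bad strings tends to $0$ as $\ell\to\infty$. If $x$ contains $b$ occurrences of bad strings, then~\eqref{eq:average} with $k=\ell$ gives
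\[
h(x)\le-\delta|x|+(W+\delta)b+B,\qquad\text{where }B=(2W+\delta)\ell.
\]
So $h(x)>B$ implies $|x|<(1+W/\delta)b$.

Call $n$ exceptional if $h(\alpha[m,n))>B$ for some $m<n$. Take the largest exceptional $n\le N$ and a corresponding $m$, then the largest exceptional $n'\le m$, and so on. We get disjoint factors of $\alpha_N$ whose total length is at least the number of exceptional $n\le N$. The prefix $\alpha_N$ contains $\beta_\ell N+o(N)$ bad occurrences, so the exceptional set has upper density at most $(1+W/\delta)\beta_\ell$. It remains to take $\ell$ large.

(c) Let $i\ge0$ be an integer. Consider the first moment $\sigma\le n$, if there is one, when $h(X_\sigma)>i(m+W)$. This level is exceeded by at most $W$. To exceed $(i+1)(m+W)$ we then need $h(X[\sigma,j))>m$ for some $j\le n$. The bits after $\sigma$ are independent fair bits, so this has conditional probability at most $1/2$. Hence $\Pr[H>i(m+W)]\le2^{-i}$ for all $i$. Since $H\ge0$ and $\sum_{i\ge0}(2i+1)2^{-i}=6$, the claim follows.

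(d) Clearly $\lambda(g)\ge\lambda(g_S)$. Every path consists of at most $s$ pieces inside components and fewer than $s$ other edges. So, if $\theta$ exceeds all $\lambda(g_S)$, then (a) gives $g(X_n)\le\theta n+o(n)$ almost surely, and $\lambda(g)\le\theta$ by Kingman's theorem.
\end{proof}

\subsection{Block codes}

As in~\cite{ks}, a function $F$ on strings with values in $[0,\infty]$ is \emph{superadditive} if $F(xy)\ge F(x)+F(y)$, and \emph{calibrated} if $\sum_{|x|=k}2^{-F(x)}$ is bounded by a polynomial in~$k$. For a $c$-valued mode $R$ the function $\KS_R$ has both properties; the sum is at most $c(k+1)+1$. The next statement combines two devices used in~\cite{ks}: block coding and a signal that switches the decoder.

\begin{proposition}\label{prop:code}
Let $F$ be superadditive and calibrated, and let $\eps>0$. There is a mode $R$ such that $\KS_R(xy)\le F(x)+\eps|x|+|y|+O(1)$ for all $x$ and $y$.
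\end{proposition}

\begin{proof}
For $k$-bit strings $u$ let $F'(u)=\min(F(u),k)$, and put
\[
Z=\sum_u2^{-F'(u)},\qquad \ell(u)=\lceil F'(u)+\log Z\rceil+1.
\]
Since $Z$ is polynomially bounded, we can fix $k$ such that $\ell(u)\le F(u)+\eps k$ for all~$u$. Since $\sum_u2^{-\ell(u)}\le1/2$, there is a prefix-free code with lengths $\ell(u)$ whose codewords all start with~$0$. Add the codeword $1$ as an escape signal.

Consider an automaton that decodes blocks until it meets the escape signal, and then copies its input. It is deterministic and outputs at most $k$ bits between two input bits, so it defines a mode. To describe $xy$, encode the complete blocks of $x$, send the escape signal, and copy the rest. Superadditivity gives the required bound.
\end{proof}

\section{Normality and bounded deficiency}

\subsection{The criterion}\label{subsec:criterion}

\begin{theorem}\label{th:main}\leavevmode
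\begin{description}
\item[\textup{(a)}] A sequence $\alpha$ is normal if and only if for every automatic description mode $R$ there is a constant $D$ such that
\[
\KS_R(\alpha_n)\ge n-D\quad\text{for infinitely many $n$.}
\]
\item[\textup{(b)}] For every mode $R$ there is $\gamma_R\in[1,\infty]$ such that $\KS_R(\alpha_n)/n\to\gamma_R$ for every normal~$\alpha$.
\item[\textup{(c)}] Let $R$ be a $c$-valued mode with $\gamma_R=1$. Then $\KS_R(x)\le|x|+O(1)$ for all $x$. For every normal $\alpha$ the number $D=\liminf_n d_R(\alpha_n)$ is finite, and for every integer $t\ge0$ the set
\[
\{n\colon \KS_R(\alpha_n)\le n-D-t\}
\]
has a density, which is at most $2c\cdot2^{-t}$.
\end{description}
\end{theorem}

The bound in (c) does not depend on the number of states. It is the counting bound of Proposition~\ref{prop:graph}: after a shift by $D$, the prefixes of an individual normal sequence satisfy the same estimate as random strings. We derive Theorem~\ref{th:main} at the end of Section~\ref{subsec:distribution} from three results on weighted graphs.

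\subsection{All normal sequences have the same compression rate}\label{subsec:rate}

\begin{theorem}\label{th:rate}
For every weighted graph and every normal $\alpha$ we have $g(\alpha_n)/n\to\lambda(g)$.
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:sub}(a). For the lower bound we would like to concatenate good paths for consecutive blocks of $\alpha$, but their endpoints need not match. So we keep a set of possible endpoints that is large enough for every continuation.

By Proposition~\ref{prop:sub}(d) we may assume that the graph is strongly connected and that $\lambda=\lambda(g)$ is finite. Call a set $A$ of vertices \emph{complete} if every string labels some path starting in~$A$. The set of all vertices is complete, since $\lambda>-\infty$. Let $g_A(x)$ be the maximal weight of a path labeled $x$ that starts in $A$. Fix $\eps>0$, and let $E_A$ be the event $\liminf_k g_A(X_k)/k\ge\lambda-\eps$.

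First we show that $\Pr[E_A]=1$ for complete $A$. We use a lemma of Karlsson and Margulis~\cite[Proposition~4.2]{km}. For a subadditive function $g$ of finite rate $\lambda$ it says that almost surely there are $k_0$ and infinitely many $n$ such that
\[
g(X_n)-g(X[k,n))\ge(\lambda-\eps)k\quad\text{whenever }k_0\le k\le n.
\]
The left side is a lower bound for the weight of the first $k$ edges of a best path for $X_n$. Infinitely many of these paths start at the same vertex. Therefore $\eta=\Pr[E_{\{p\}}]>0$ for some vertex~$p$. Now every string $y$ labels a path starting in $A$, and this path can be continued to $p$ by fewer than $s$ edges. So the conditional probability of $E_A$, given that $X$ starts with $y$, is at least $2^{-s}\eta$. L\'evy's zero--one law gives $\Pr[E_A]=1$.

For a $k$-bit string $x$ let $A*x$ be the set of last vertices of the paths that start in $A$, have label $x$, and have weight at least $(\lambda-2\eps)k$. Choose $r$ such that for every incomplete set some $r$-bit string cannot be read from it. If $A*X_k$ is incomplete, then with conditional probability at least $2^{-r}$ we have $g_A(X_{k+r})<(\lambda-2\eps)k+rW$. For complete $A$ the probability of this inequality tends to $0$ as $k\to\infty$. So we can fix $k$ such that all $k$-bit strings $x$, except for an $\eps$-fraction, are \emph{good}: $A*x$ is complete for every complete~$A$.

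Split $\alpha$ into $k$-bit blocks $x_1,x_2,\ldots$, and let $A_0$ be the set of all vertices. If $x_i$ is good, let $A_i=A_{i-1}*x_i$. Otherwise let $A_i$ consist of all vertices reached from $A_{i-1}$ by paths labeled $x_i$. All the sets $A_i$ are complete. Given $n$, read the last partial block of $\alpha_n$ from some vertex of $A_{\lfloor n/k\rfloor}$, and trace this vertex back to $A_0$. We get a path that gains at least $(\lambda-2\eps)k$ on every good block and at least $-Wk$ on every other block. As $\alpha$ is normal and $|\lambda|\le W$, this gives $\liminf_n g(\alpha_n)/n\ge\lambda-2\eps-2W\eps$. Here $\eps$ is arbitrary.
\end{proof}

\subsection{A necessary and sufficient condition on the automaton}\label{subsec:tight}

\begin{definition}
A component $S$ is \emph{losing} if $\lambda(g_S)<0$, and \emph{safe} if $g_S$ is bounded from below. A \emph{bridge} is a path whose two endpoints lie in safe components (possibly the same one).
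\end{definition}

A safe component has non-negative rate, so it is not losing. We fix $K_0\ge0$ such that $g_S\ge-K_0$ for all safe $S$.

\begin{theorem}\label{th:tight}
For a weighted graph the following properties are equivalent:
\begin{description}
\item[\textup{(a)}] the graph is tight;
\item[\textup{(b)}] $\liminf_n g(\alpha_n)<+\infty$ for every normal $\alpha$;
\item[\textup{(c)}] every component is losing or safe, and the weights of bridges are bounded from above.
\end{description}
\end{theorem}

By Proposition~\ref{prop:graph} this applies to every automatic relation $R$, with no restriction on the number of values. So the bound ``$\KS_R(\alpha_n)\ge n-O(1)$ infinitely often'' holds for all normal sequences exactly when the fraction of $n$-bit strings that save $t$ bits tends to zero as $t\to\infty$, uniformly in~$n$.

\begin{proof}
The idea is that a fixed string inserted at a random place of a long random string is almost invisible. This converts bounds for most strings into bounds for all strings.

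\begin{lemma}\label{lem:insert}
For every integer $L\ge1$ and every $\eps>0$ there is a pair of random strings $(Y,Z)$ with the following properties. Each of $Y$ and $Z$ is uniformly distributed given its length. For every $w$ with $|w|\le L$, the string $YwZ$ has a fixed length, and its distribution is within statistical distance $\eps$ of the uniform one.
\end{lemma}

\begin{proof}
Choose $J$ uniformly in $\{0,\ldots,N-1\}$. Given $J$, let $Y$ and $Z$ be independent uniform strings of lengths $JL$ and $(N-1-J)L$. With respect to the uniform distribution, $YwZ$ has density
\[
v\mapsto\frac{2^{|w|}}{N}\,\#\{j<N\colon \text{$w$ occurs in $v$ at position $jL$}\}.
\]
For uniform $v$ these $N$ occurrences are independent events, so the density has mean $1$ and variance at most $2^L/N$. Take $N>2^L/\eps^2$.
\end{proof}

\begin{lemma}\label{lem:safe}
If a strongly connected graph is tight and $\lambda(g)\ge0$, then $g$ is bounded from below.
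\end{lemma}

\begin{proof}
Let $g^+$ and $g^-$ be the positive and negative parts of $g$. The assumption $\lambda(g)\ge0$ means that $\E g^-(X_j)\le\E g^+(X_j)$ for all $j$. We first show that these expectations are bounded.

Let $H_n=\max_{j\le n}g(X_j)$, and let $m_n$ be the least non-negative integer with $\Pr[H_n>m_n]\le1/2$. Then $\Pr[H_n\ge m_n]>1/2$, and $m_n$ is non-decreasing. By Proposition~\ref{prop:sub}(c) it is enough to prove that $m_n$ is bounded. Assume that $m_n\to\infty$. The same proposition and the Cauchy--Schwarz inequality give
\[
\E g^-(X_j)\le\E g^+(X_j)\le t+\sqrt{6\tau(t)}\,(m_n+W)\qquad(j\le n,\ t>0).
\]
By tightness, $\max_{j\le n}\E g^-(X_j)=o(m_n)$. So for large $n$ we have $\Pr[g(X_j)\ge-m_n/2]\ge1/2$ for all $j\le n$.

Hence at least a quarter of all $n$-bit strings have the form $yz$, where $y$ is the shortest prefix with gain at least $m_n$, and $g(z)\ge-m_n/2$. Join best paths for $y$ and $z$ by a path of length less than $s$, and let $u$ be its label. Then $g(yuz)\ge m_n/2-sW$. There are fewer than $2^s$ possible strings $u$. For a fixed $u$ the map $yz\mapsto yuz$ is injective, because $y$ is still the shortest prefix with gain at least $m_n$. So at least $2^{n-2-s}$ strings of the same length, which is at most $n+s$, have gain at least $m_n/2-sW$. Thus $\tau(m_n/2-sW)\ge2^{-2-2s}$ for all large $n$, which contradicts tightness.

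We have found $K>0$ with $\E|g(X_n)|\le K$ for all $n$. Given a non-empty string $x$, apply Lemma~\ref{lem:insert} with $L=|x|$ and $\eps=0.1$. The events $g(Y)>10K$, $g(Z)>10K$ and $g(YxZ)<-10K$ have probabilities at most $0.1$, $0.1$ and $0.2$. When none of them happens,
\[
-10K\le g(YxZ)\le g(Y)+g(x)+g(Z)\le g(x)+20K.
\]
So $g(x)\ge-30K$.
\end{proof}

\emph{From \textup{(a)} to \textup{(c)}.} Every component of a tight graph is tight, so it is losing or safe by Lemma~\ref{lem:safe}. Consider a bridge with label $x$ and weight $K$ from a component $S$ to a component $S'$. Given any $y$ and $z$, connect a best path for $y$ in $S$, the bridge, and a best path for $z$ in~$S'$. We get strings $u,v$ shorter than $s$ such that
\[
g(yuxvz)\ge K':=K-2K_0-2sW.
\]
Apply Lemma~\ref{lem:insert} with $L=|x|+2s$. The events $g(YuxvZ)\ge K'$, for fewer than $4^s$ pairs $(u,v)$, cover the probability space. Each of them has probability at most $\tau(K')+\eps$. As $\eps$ is arbitrary, $\tau(K')\ge4^{-s}$, and tightness gives an upper bound for~$K$.

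\emph{From \textup{(c)} to \textup{(a)} and \textup{(b)}.} Let $K_1\ge0$ be an upper bound for the weights of bridges. Delete all edges inside safe components, and let $h$ be the gain function of the remaining graph. All its components are losing, so $\lambda(h)<-\delta$ for some $\delta>0$ by Proposition~\ref{prop:sub}(d). By Proposition~\ref{prop:sub}(a), for every normal $\alpha$ there is $A$ such that
\begin{equation}\label{eq:head}
h(\alpha_m)\le A-\delta m\quad\text{for all $m$.}
\end{equation}
If a path visits safe components, cut it at the first and the last visit. This splits it into a \emph{head}, a bridge and a \emph{tail}. The head and the tail use no deleted edges; neither does a path that avoids safe components. Therefore
\[
g(x)\le P(x)+K_1+Q(x),
\]
where $P(x)\ge0$ and $Q(x)\ge0$ are the maximal values of $h$ on the prefixes and on the suffixes of~$x$.

For normal $\alpha$ the values $P(\alpha_n)$ are bounded by~\eqref{eq:head}, and $Q(\alpha_n)$ is bounded on an infinite set of $n$ by Proposition~\ref{prop:sub}(b). This proves (b). Further, $P(X_n)\le\sup_m h(X_m)$, which is finite almost surely. So $\sup_n\Pr[P(X_n)\ge t]\to0$. The same holds for $Q$, since reversing all edges exchanges prefixes and suffixes and preserves the rate. This proves (a).

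\emph{From \textup{(b)} to \textup{(c)}.} Let $S$ be a component that is not losing. Assume that it contains a cycle of positive weight with label $w$, starting at a vertex $p$. Take a normal sequence $\beta$. By Theorem~\ref{th:rate} we have $g_S(\beta_i)\ge-o(i)$. So for every $i$ there is a path from $p$ to $p$ of weight at least $\sqrt i$ with a label of the form
\[
u_i\,\beta_i\,v_i\,w^{r_i},\qquad |u_i|,|v_i|<s,\quad r_i=o(i).
\]
Let $\alpha$ be the concatenation of these labels. The block frequencies in the $i$th label tend to the uniform ones, and its length is negligible compared to the total length of the preceding labels. Hence $\alpha$ is normal. But a prefix that ends inside the $i$th label has gain at least $\sum_{j<i}\sqrt j-O(i)$, which tends to infinity. This contradicts~(b). So $S$ has no positive cycles, all paths in $S$ have weight at most $sW$, and $S$ is safe by Lemma~\ref{lem:safe}.

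It remains to bound the weights of bridges. By what we have just shown, all subpaths of a best path in a safe component have weight at least $-K_0-2sW$. By K\"onig's lemma, every left-infinite or right-infinite sequence labels an infinite path with the same property in this component.

Consider a bridge with label $x$ and weight $K$, and let $K''=K-2K_0-6sW$. Let $E$ be the closed set of two-sided sequences $\omega$ such that
\[
g(\omega[m,n))\ge K''\quad\text{for all $m\le-s$ and $n\ge|x|+s$.}
\]
For every left-infinite $y$ and right-infinite $z$ we can connect their infinite paths through the bridge. This gives $u,v$ shorter than $s$ such that $yuxvz\in E$, where $x$ starts at position~$0$. One pair $(u,v)$ works for a set of pairs $(y,z)$ of positive measure, so $E$ has positive measure. By the ergodic theorem, almost every two-sided sequence falls into $E$ when the origin is moved to some position greater than $s$. Hence $\liminf_n g(X_n)\ge K''$ almost surely. If bridges had unbounded weights, we would get $g(X_n)\to+\infty$ almost surely, contrary to~(b).
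\end{proof}

\subsection{The limit distribution of the deficiency}\label{subsec:distribution}

\begin{theorem}\label{th:distribution}
Every tight graph has $\lambda(g)\le0$. If it has $\lambda(g)=0$, then the following holds.
\begin{description}
\item[\textup{(a)}] The function $g$ is bounded from below.
\item[\textup{(b)}] For every normal $\alpha$ the number $D=\liminf_n g(\alpha_n)$ is finite. For every integer $t$ the set $\{n\colon g(\alpha_n)\ge D+t\}$ has a density, which is at most $\tau(t)$.
\item[\textup{(c)}] If the weights of paths starting in safe components are bounded from above, then $g(\alpha_n)$ is bounded for every normal $\alpha$. Otherwise it is unbounded for every normal~$\alpha$.
\end{description}
\end{theorem}

\begin{proof}
We will approximate the condition $g(\alpha_n)\ge D+t$ by regular conditions. For those the answer is known; the following lemma goes back to~\cite{ss}.

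\begin{lemma}\label{lem:regular}
Let $L$ be a regular set and let $\alpha$ be normal. Then $\{n\colon\alpha_n\in L\}$ has a density. It equals $\lim_k\frac1k\sum_{j<k}\Pr[wX_j\in L]$ for every sufficiently long prefix $w$ of $\alpha$. It is positive if every string has an extension in~$L$.
\end{lemma}

\begin{proof}
Take a deterministic automaton for $L$. Treating the states one after another, construct a string that sends every state into a component with no outgoing edges. This string occurs in $\alpha$, so all long prefixes $w$ lead into one such component. On random input this component is an irreducible Markov chain. Let $\pi$ be the stationary probability of its accepting states; it is positive if there are any.

For every starting state in the component, the fraction of accepting states among the first $k$ visited ones tends to $\pi$ in probability. So the limit in the statement is $\pi$. Also, for every $\eps>0$ and large $k$, all $k$-bit blocks except for an $\eps$-fraction give a fraction within $\eps$ of $\pi$ from every starting state. Splitting $\alpha$ into $k$-bit blocks, we see that the density is~$\pi$.
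\end{proof}

We keep the notation $K_0,K_1,h,\delta,A$ from the preceding proof. Paths inside a safe component are bridges, so safe components have rate $0$. All other components are losing. By Proposition~\ref{prop:sub}(d), $\lambda(g)\le0$, and equality means that there is a safe component. This proves~(a).

(b) The number $D$ is finite by (a) and Theorem~\ref{th:tight}. Let $T=D+t$. Let $L_{T,K}$ be the set of labels of the paths that have weight at least $T$ and whose initial segments all have weights in $[-K,K]$. This set is regular, because a non-deterministic automaton can store the current vertex and the current weight. Let $\pi_K$ be the density of $\{n\colon\alpha_n\in L_{T,K}\}$.

Gains are integers, so $\alpha$ has arbitrarily long prefixes $w$ with $g(w)=D$. For such $w$, the condition $wX_j\in L_{T,K}$ implies $g(X_j)\ge t$ by subadditivity. Lemma~\ref{lem:regular} then gives $\pi_K\le\tau(t)$. We show that $\{n\colon g(\alpha_n)\ge T\}$ has density $\sup_K\pi_K$. Its lower density is obviously at least this number.

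For the upper bound fix $\eps>0$ and apply Proposition~\ref{prop:sub}(b) to $h$ with $\theta=-\delta$. Consider $n$ outside the exceptional set such that $g(\alpha_n)\ge T>A-\delta n$. By~\eqref{eq:head}, a best path for $\alpha_n$ visits a safe component. If its head and tail have total length $\ell$, then
\[
T\le A+K_1+B-\delta\ell,
\]
so $\ell$ is bounded independently of $n$. A subpath of a bridge can be extended to a bridge by fewer than $2s$ edges, so it has weight at most $K_1+2sW$. Thus all subpaths of our best path have weight at most some $K_2$ that does not depend on $n$. Its initial segments then have weights in $[T-K_2,K_2]$. So $\alpha_n\in L_{T,K}$ for some $K$ that does not depend on $n$, and the upper density is at most $\pi_K+\eps$.

(c) In the first case the claim follows from (a) and~\eqref{eq:head}. In the second case fix any integer~$T$. Take a path of weight at least $T+K_0+sW$ that starts in a safe component $S$, and let $x$ be its label. For every string $y$, a best path for $y$ in $S$ has initial segments with weights in $[-K_0-K_1,K_1]$. Connecting it to the chosen path by fewer than $s$ edges, we get $yux\in L_{T,K}$ for some $u$, where $K$ does not depend on $y$. By Lemma~\ref{lem:regular}, $g(\alpha_n)\ge T$ on a set of positive density.
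\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:graph}, $d_R$ is the gain function of a tight graph. Parts (b) and (c) follow from Theorems~\ref{th:rate} and~\ref{th:distribution}, with $\gamma_R=1-\lambda(d_R)$. The ``only if'' direction of (a) follows from Theorem~\ref{th:tight}.

Now assume that $\alpha$ is not normal. By the criterion~\eqref{eq:ks} there are a mode $R$ and $\eps>0$ such that $\KS_R(\alpha_m)\le(1-2\eps)m$ for infinitely many $m$. Proposition~\ref{prop:code}, applied to $F=\KS_R$, gives a mode $R'$ with $d_{R'}(\alpha_n)\ge\eps m-O(1)$ for each of these $m$ and all $n\ge m$. Hence $d_{R'}(\alpha_n)\to+\infty$.
\end{proof}

\subsection{Can one ask for more? Three counterexamples}\label{subsec:counter}

One could hope for a faster decay in Theorem~\ref{th:main}(c), or for a bound better than $n-o(n)$ that is valid for all $n$. One could also hope for a machine-independent version, since~\eqref{eq:ks} remains true for all calibrated superadditive functions~\cite{ks}. None of this is possible.

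\begin{theorem}\label{th:counter}\leavevmode
\begin{description}
\item[\textup{(a)}] For every $k\ge2$ there is a mode $R_k$ with the following property. For every normal $\alpha$ we have $\liminf_n d_{R_k}(\alpha_n)=0$, and for every integer $t\ge0$ the set $\{n\colon d_{R_k}(\alpha_n)\ge t\}$ has density at least $\frac14\,2^{-tk/(k-1)}$.
\item[\textup{(b)}] For every function $e(n)=o(n)$ there is a normal $\alpha$ such that $d_{R_2}(\alpha_n)\ge e(n)$ for infinitely many $n$.
\item[\textup{(c)}] For every sequence $\alpha$ there is a superadditive $F$ such that $\sum_{|x|=n}2^{-F(x)}=O(1)$, only $O(2^m)$ strings have $F(x)\le m$, and
\[
F(\alpha_n)\le n-\frac{n}{4\log(n+2)}\quad\text{for all $n$.}
\]
\end{description}
\end{theorem}

\begin{proof}
(a) The decoder guesses the last $1$ of its input and stretches the zeros after it. It has a vertex $p$ with two loops that copy a bit, an edge from $p$ to $q_0$ that copies the bit~$1$, and a cycle $q_0\to q_1\to\dots\to q_{k-1}\to q_0$. Every edge of the cycle outputs $0$; the first one reads $0$, and the others read nothing. A path is determined by its input and its endpoints, so this is a mode.

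Clearly $d_{R_k}\ge0$. A string that ends with $1$ can only be copied, so its deficiency is $0$. A string that ends with $10^m$ has deficiency at least $m-\lceil m/k\rceil=\lfloor m(k-1)/k\rfloor$. Take $m=\lceil tk/(k-1)\rceil$ and recall that $10^m$ has frequency $2^{-m-1}$.

(b) We may assume that $e$ takes positive integer values. Choose $n_1<n_2<\ldots$ growing so fast that the intervals $[n_i-2e(n_i)-1,\,n_i)$ are disjoint and their union has density~$0$. Take a normal sequence and overwrite the $i$th interval by $10^{2e(n_i)}$. Block frequencies do not change, and the prefix of length $n_i$ has deficiency at least $e(n_i)$.

(c) Let $b_i=1/(4\log(i+2))$. If the first occurrence of $x$ in $\alpha$ starts at position $j$, let $h(x)=b_j+\dots+b_{j+|x|-1}$. If $x$ does not occur, let $h(x)=0$. Since $b_i$ is positive and decreasing, $h$ is subadditive. So $F(x)=|x|-h(x)$ is superadditive, and it satisfies the required bound on prefixes.

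We always have $F(x)\ge3|x|/4$. At most $2^{n/2}+1$ strings of length $n$ occur at positions less than $2^{n/2}$, and all other $n$-bit strings have $F(x)\ge n-1/2$. Hence $\sum_{|x|=n}2^{-F(x)}\le\sqrt2+(2^{n/2}+1)2^{-3n/4}$. The number of strings with $F(x)\le m$ is at most $\sum_{n\le m+1/2}2^n+\sum_{n\le4m/3}(2^{n/2}+1)=O(2^m)$.
\end{proof}

\begin{remark}
By (a) and Theorem~\ref{th:main}(a), no sequence satisfies $\KS_R(\alpha_n)\ge n-O(1)$ for all modes $R$ and all~$n$. This is the finite-state form of Martin-L\"of's oscillations. Note also that $D$ in Theorem~\ref{th:main} has to depend on $\alpha$: if we reverse the edges of $R_2$, every string that starts with $0^{2m}1$ has deficiency at least~$m$.
\end{remark}

\section{Martingales and a priori complexity}\label{sec:applications}

\subsection{The Schnorr--Stimm theorem for arbitrary matrices}\label{subsec:matrices}

A function $f$ on strings has \emph{finite rank} if $f(x)=uM_xv$. Here $u$ is a complex row vector, $v$ is a column vector, and $M_x$ is the product of square matrices $M_0,M_1$ taken in the order of the bits of~$x$. A \emph{supermartingale} is a function $f\ge0$ with $f(x0)+f(x1)\le2f(x)$; it is a \emph{martingale} if equality always holds.

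Bienvenu, Cifuentes and Gimbert~\cite{bcg} proved that $f$ converges exponentially fast along normal sequences if $u,M_0,M_1$ are non-negative, $v$ consists of ones, and $(M_0+M_1)v\le2v$. Such an $f$ is a supermartingale, so it converges almost surely. This last property alone is enough.

\begin{theorem}\label{th:matrices}
For a function $f$ of finite rank the following properties are equivalent:
\begin{description}
\item[\textup{(a)}] $f(X_n)$ has a finite limit almost surely;
\item[\textup{(b)}] there is $\delta>0$ such that for every normal $\alpha$ the sequence $f(\alpha_n)$ has a finite limit and is within $O(2^{-\delta n})$ of it \textup(the hidden constant depends on $\alpha$\textup).
\end{description}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). Assume (a). We first show that for all strings $y$ and $z$
\begin{equation}\label{eq:increment}
f(yX_nz)-f(yX_n)\to0\quad\text{almost surely.}
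\end{equation}
We may assume that $z$ is non-empty. The sequence $f(yX_n)$ converges almost surely, since the prefix $y$ has positive probability. Fix $\eps>0$. The event that the difference in~\eqref{eq:increment} exceeds $\eps$ in absolute value is determined by $X_n$. Given $X_n$, the next bits spell $z$ with probability $2^{-|z|}$. Apply the conditional Borel--Cantelli lemma in each residue class of $n$ modulo $|z|$. Almost surely, if our event happens infinitely often, then infinitely often it is followed by $z$. This is incompatible with the convergence of $f(yX_n)$, so~\eqref{eq:increment} holds.

Fix a bit $b$. The function $\Delta(x)=f(xb)-f(x)=uM_x(M_b-I)v$ has finite rank. By~\eqref{eq:increment}, applied to $z$ and $zb$, we have $\Delta(yX_nz)\to0$ almost surely. If $\Delta$ is not identically zero, write $\Delta(x)=u'N_xv'$ with matrices of the least possible size. Then the rows $u'N_y$ span the whole space, and so do the columns $N_zv'$; otherwise we could restrict the matrices to the span. Since $\Delta(yX_nz)=(u'N_y)N_{X_n}(N_zv')$, we conclude that $N_{X_n}\to0$ almost surely.

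The function $h(x)=\log\|N_x\|$, with the operator norm, is subadditive. The variable $\sup_n h(X_n)$ is almost surely finite, so it is integrable by Proposition~\ref{prop:sub}(c). Fatou's lemma gives $\E h(X_n)\to-\infty$. Hence $\lambda(h)<-\delta$ for some $\delta>0$. By Proposition~\ref{prop:sub}(a), $\Delta(\alpha_n)=O(2^{-\delta n})$ for every normal $\alpha$. Choose $\delta$ that works for both values of $b$, and sum the increments of $f(\alpha_n)$.
\end{proof}

\begin{corollary}
A sequence is normal if and only if every supermartingale of finite rank is bounded on its prefixes.
\end{corollary}

\begin{proof}
Supermartingales converge almost surely, so Theorem~\ref{th:matrices} gives one direction. Conversely, on a non-normal sequence some deterministic finite-state martingale is unbounded~\cite{ss}, and such martingales have finite rank.
\end{proof}

\begin{remark}
Consider a gambler with finite-dimensional quantum memory. She measures it with an instrument $(\mathcal I_a)$ and bets according to the outcome $a$. When the bit $b$ appears, her capital is multiplied by $r(a,b)\ge0$, where $r(a,0)+r(a,1)=2$, and a channel $\Phi_{a,b}$ is applied to the memory. The expected capital is obtained by composing the linear maps $\sum_a r(a,b)\Phi_{a,b}\mathcal I_a$, applying the result to the initial state and taking the trace. It is a martingale of finite rank, so it converges exponentially fast along every normal sequence. The corresponding predictors were studied by Cifuentes, Figueira, Bendersky and Moroni~\cite{cfbm}, who showed that quantum memory does not improve the asymptotic frequency of errors. That result holds for all sequences, but it does not see an advantage of size $o(n)$.
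\end{remark}

\subsection{The Kozachinskiy--Shen question}\label{subsec:question}

A \emph{finite-state process} is a finite directed graph whose edges carry an output bit and a rational probability; the probabilities of the edges leaving each vertex add up to~$1$. It is \emph{deterministic} if every vertex has exactly one outgoing edge for each bit. Let $\rho_i(x)$ be the probability that the output starts with $x$ when the process starts at vertex~$i$. The \emph{a priori complexity} for a process $P$ is $\KA_P(x)=-\log\max_i\rho_i(x)$. It is superadditive and calibrated~\cite[Sections~5.6 and~5.8]{ks}.

So there are three classes of functions: the class $\mathcal C$ of automatic complexities, the class $\mathcal D$ of a priori complexities of deterministic processes, and the class $\mathcal G\supset\mathcal D$ of a priori complexities of general processes. Kozachinskiy and Shen~\cite[Section~6]{ks} asked how these classes are related, and whether $\mathcal G$ differs from $\mathcal D$.

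\begin{theorem}\label{th:question}
Let $\mathcal A$ and $\mathcal B$ be two different classes among $\mathcal C,\mathcal D,\mathcal G$.
\begin{description}
\item[\textup{(a)}] For every $F\in\mathcal A$ and $\eps>0$ there is $G\in\mathcal B$ with $G(x)\le F(x)+\eps|x|+O(1)$ for all $x$.
\item[\textup{(b)}] Except in the trivial case $\mathcal A=\mathcal D$, $\mathcal B=\mathcal G$, there is $F\in\mathcal A$ such that no $G\in\mathcal B$ satisfies $G(x)\le F(x)+o(|x|)$.
\end{description}
\end{theorem}

\begin{proof}
(a) For $\mathcal B=\mathcal C$ use Proposition~\ref{prop:code} with empty $y$. In the other cases take the lengths $\ell(u)$ from its proof, and emit independent $k$-bit blocks with probabilities proportional to $2^{-\ell(u)}$. This is a deterministic process whose states are the proper prefixes of blocks. Every block $u$ has probability at least $2^{-\ell(u)}$, and superadditivity gives the bound.

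(b) Three examples cover all five cases.

\emph{$\mathcal A=\mathcal C$.} Let $F=\KS_{R_2}$, and assume that $\KA_P(x)\le F(x)+e(|x|)$ with $e(n)=o(n)$. Theorem~\ref{th:counter}(b) gives a normal $\alpha$ with $d_{R_2}(\alpha_n)\ge e(n)+\sqrt n$ infinitely often. Then the finite-rank martingale $2^{|x|}\sum_i\rho_i(x)$ is unbounded on the prefixes of $\alpha$. This contradicts the Corollary.

\emph{$\mathcal B=\mathcal C$.} The deterministic process that always outputs $1$ has $\KA_P(1^n)=0$. For every mode $R$ there is $k$ with $\KS_R(1^k)\ge1$, since the empty string describes finitely many strings. Superadditivity gives $\KS_R(1^n)\ge\lfloor n/k\rfloor$ (cf.~\cite[Theorem~1(g)]{ks}).

\emph{$\mathcal A=\mathcal G$, $\mathcal B=\mathcal D$.} Consider a process $P$ that repeats the following round. It outputs $0$ and secretly chooses a fair bit $b$. Then at each step it outputs another $0$ with probability $2^{-1-b}$, or else outputs $1$ followed by $b$ and ends the round. Let $\mu$ be the output distribution from the start of a round. The outputs of a round form the prefix-free set $U=\{0^n1b\colon n\ge1,\ b\in\{0,1\}\}$, and
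\[
\mu(0^n10)=2^{-n-1},\qquad\mu(0^n11)=\tfrac32\cdot4^{-n}.
\]
The ratio of these two numbers takes infinitely many values. Let $P'$ be a deterministic process with distributions $\rho_i$. For $P'$ the same ratio is determined by the state reached after $0^n1$, so no $\rho_i$ agrees with $\mu$ on $U$. Since $\sum_{u\in U}\rho_i(u)\le1=\sum_{u\in U}\mu(u)$, the Cauchy--Schwarz inequality gives $\kappa\in(0,1)$ with
\[
\sum_{u\in U}\sqrt{\rho_i(u)\mu(u)}\le\kappa\quad\text{for all states $i$.}
\]
Let $Z$ be the output of $m$ rounds of $P$. The state of $P'$ is determined by its initial state and output, so induction on $m$ gives $\E\sqrt{\rho_i(Z)/\mu(Z)}\le\kappa^m$. By Markov's inequality, $\Pr[\rho_i(Z)\ge\kappa^m\mu(Z)]\le\kappa^{m/2}$ for every $i$. Also $\E|Z|=O(m)$. So for every large $m$ there is a string $z$ of length $\Theta(m)$ with $\rho_i(z)<\kappa^m\mu(z)$ for all $i$. For this string $\KA_{P'}(z)\ge\KA_P(z)+m\log(1/\kappa)$.
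\end{proof}

\section{Discussion}\label{sec:discussion}

The lower bound in~\cite{ks} uses only two properties of automatic complexity, superadditivity and calibration. Theorem~\ref{th:counter}(c) shows that they cannot give constant precision. The additional property used here is that two paths in a strongly connected graph can be joined at a bounded cost. It forces every component of a mode either to lose at a linear rate on all normal sequences, or to keep its gain bounded on all strings.

Several ingredients have predecessors in probability theory. The splitting into a head, a bridge and a tail is similar to the block-triangular form found by Bougerol~\cite{bougerol} for tight products of ordinary random matrices. The first part of Lemma~\ref{lem:safe} adapts the stopping argument behind Ottaviani's inequality. Laws of large numbers for random max-plus products, and their reduction to components, are well known (see~\cite{merlet}). They hold almost surely, whereas Theorem~\ref{th:rate} is about every normal sequence. In the proof of Theorem~\ref{th:matrices} we reproved a known fact: matrix products that tend to zero almost surely have a negative Lyapunov exponent~\cite{bp}. Applying it to a minimal representation of the increments replaces the analysis of the Hilbert projective metric in~\cite{bcg}, which relies on non-negativity.

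We do not know whether the equivalence of (a) and (b) in Theorem~\ref{th:tight} extends to ordinary matrices. If the norms $\|M_{X_n}\|$ are not bounded in probability, is there always a normal sequence $\alpha$ with $\|M_{\alpha_n}\|\to\infty$?

\end{document}
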